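\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Allow}{Allow}

\begin{document}

\title{A Nullstellensatz for ideals of jets of functions vanishing on a set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I^m(E)$ be the ideal of $m$-jets at the origin of the $C^m$ functions that vanish on a set $0\in E\subset\R^n$. Fefferman and Shaviv proved that every such ideal is \emph{closed}, and asked whether the converse holds. We replace their necessary condition by one that is necessary and sufficient for all $m$ and $n$. The new condition is semi-algebraic and decidable, and it is explicit when $m=2$. We show that being closed is sufficient exactly when $m=1$, $n=1$ or $m+n\le5$. We also disprove N.~Zobin's conjecture that every $I^m(E)$ is the ideal of a semi-algebraic set: for $m=4$, the graph of $t^6\sin(1/t)$ is a counterexample.
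\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cP^m(\R^n)$ be the ring of $m$-jets at the origin of $\R^n$, let $\cP^m_0(\R^n)$ be its maximal ideal, and let $J^m(F)$ be the $m$-jet of a function $F$. Each set $E$ with $0\in E\subset\R^n$ determines an ideal
$$I^m(E):=\{J^m(F): F\in C^m(\R^n),\ F|_E=0\}\subset\cP^m_0(\R^n).$$
This paper determines which ideals have this form.

Fefferman and Shaviv defined a closure operation $I\mapsto cl(I)$ and proved that $I^m(E)$ is always closed \cite[Theorem 2.18]{FS1}. In the sequel \cite[Theorem 1.1]{FS2} they proved that every closed ideal is the ideal of a semi-algebraic set when $m=1$, $n=1$ or $m+n\le5$. For $m=2$ and any $n$ they did the same for principal ideals and for certain ideals with two generators. To our knowledge these are the strongest earlier results.

\subsection*{The results in brief}
We attach to every ideal $I$ its \emph{$C^m$-radical} $\rad(I)\supset cl(I)$. It is defined by a recursion of bounded length that involves only polynomials, subspaces of polynomials, and boundedly many points. We prove the following.
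\begin{itemize}
\item For all $m$ and $n$, an ideal $I$ has the form $I^m(E)$ if and only if $I=\rad(I)$. In that case $E$ may be taken countable and compact (Theorem \ref{main}).
\item The radical can be computed, and the bases of the ideals $I^m(E)$ form a semi-algebraic set (Theorem \ref{algorithm}). This answers a question from the last paragraph of \cite{FS1}. For $m=2$ and any $n$ we give a formula for the radical (Theorem \ref{quadratic}).
\item Every closed ideal has the form $I^m(E)$ if and only if $m=1$, $n=1$ or $m+n\le5$ (Theorem \ref{sharp}). Thus the answer to \cite[Question 2.19]{FS1} is negative for every pair $(m,n)$ outside the range of \cite{FS2}.
\end{itemize}

\subsection*{The Nullstellensatz analogy}
The problem is compared in \cite{FS1} to Hilbert's Nullstellensatz, in which the radical of a polynomial ideal is the smallest vanishing ideal containing it. In our setting it is not obvious that a smallest one exists, because $I^m(E\cup E')$ can be smaller than $I^m(E)\cap I^m(E')$. We show that it does exist and equals $\rad(I)$. This ideal should not be confused with the ring-theoretic radical, which is always $\cP_0^m(\R^n)$.

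\subsection*{Zobin's conjecture}
N.~Zobin conjectured that each $I^m(E)$ equals $I^m(V)$ for some semi-algebraic $V$; see \cite[Problem 5]{F2} and \cite[Question 2.20]{FS1}. We show that this is false whenever $m\ge4$ and $n\ge2$, and whenever $m=3$ and $n\ge3$ (Theorem \ref{zobin}). In our examples $I^m(E)$ is not even an intersection of ideals of sets definable in o-minimal structures. Together with \cite{FS2}, this decides the conjecture for all $(m,n)$ except $m=2$, $n\ge4$. We do not decide those cases, but we prove that every $I^2(E)$ is a finite intersection of ideals of semi-algebraic sets.

\subsection*{Connection with extension problems}
For a \emph{given} set $E$, Fefferman's solution of Whitney's extension problem \cite{F1} computes $I^m(E)$ by iterating a refinement procedure that goes back to Glaeser \cite{G} and to Bierstone, Milman and Paw\l ucki \cite{BMP}. Our recursion is modeled on that procedure, and Fefferman's theorem bounds its length. The new point is to remove $E$ from the procedure, by showing that any ideals already realized can be grafted independently onto a sequence of finite configurations. Dyadic patching is used as in \cite{FS1}, and quantifier elimination as in \cite{FL} and \cite[Section 4]{FS1}.

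\subsection*{Intuition on the counterexamples}
Take $m=4$ and coordinates $(t,y)$ in the plane. Call a $C^4$ function \emph{flat} if its $4$-jet is zero.

The closure accounts for linear combinations of equations, but equations can also be multiplied together and then divided. If $E$ is tangent to the $t$-axis and $t^2y$ agrees on $E$ with a flat function $F$, then $y^2=F^2/t^4$ agrees on $E$ with a flat function too. So a jet of order three forces a jet of order two, which the closure does not detect.

Next suppose that $y^2,t^3y\in I^4(E)$. The second jet forces $E$ to lie in a graph $y=g(t)$, and the first gives $t^2g(t)=o(t^4)$. If $g$ is semi-algebraic, this estimate may be differentiated four times, so $t^2y\in I^4(E)$. For $g(t)=t^6\sin(1/t)$ it may not.

\section{Radical ideals and a necessary and sufficient condition}

\subsection{Notation}
Fix $m,n\ge1$. Write $\cP=\cP^m(\R^n)$, $\cP_0=\cP_0^m(\R^n)$ and $D=\dim\cP$. Jets are identified with polynomials of degree at most $m$. An \emph{ideal} is an ideal of $\cP$ contained in $\cP_0$, unless stated otherwise. The Taylor polynomial of degree $m$ of $F$ at $a$ is $T_aF$, and $j_aF:=J^m(F(a+\cdot))$ is the same jet moved to the origin. Constants $C$ depend only on $m$ and $n$. We write $B(a,r)$ for open balls and $B(r)=B(0,r)$. We fix $\chi\in C_c^\infty(B(2))$ with $\chi=1$ on $\overline{B(1)}$.

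A function $F\in C^m(\R^n)$ is \emph{flat} if $J^m(F)=0$. Equivalently, $F$ is $C^m$ off the origin, $F(0)=0$, and $\partial^\alpha F(x)=o(|x|^{m-|\alpha|})$ for $|\alpha|\le m$. We put $\|F\|:=\max_{|\alpha|=m}\sup|\partial^\alpha F|$.

\begin{remark}\label{basic}
We use three elementary facts. In the last two, $x=(t,y)\in\R\times\R^{n-1}$.
\begin{enumerate}
\item[(i)] A jet lies in $I^m(E)$ if and only if it agrees on $E$ with a flat function. Agreement near the origin is enough. Hence replacing $E$ by the compact set $\overline{E\cap B(1)}$ does not change $I^m(E)$.
\item[(ii)] If $y_j^m\in I^m(E)$ for all $j$, then $y=o(|x|)$ on $E$. So near the origin $E$ lies in the cone $\{|y|\le|t|\}$.
\item[(iii)] Let $F$ be flat. Let $S$ be $C^m$ on $\{|y|<2|t|\}\cap B(r)$, with $\partial^\alpha S=O(|x|^{-|\alpha|})$ for $|\alpha|\le m$. Then near the origin $SF$ agrees with a flat function on $\{|y|\le|t|\}\setminus\{0\}$. To see this, multiply by a cutoff that is homogeneous of degree zero and apply Leibniz's rule.
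\end{enumerate}
\end{remark}

\subsection{Configurations and the radical}
We need the following case of \cite[Theorem 1]{F1}, in which the function to be extended is zero.

\begin{theorem}[Fefferman]\label{fefferman}
There is an integer $k^\#=k^\#(m,n)$ with the following property. Let $E\subset\R^n$ be compact, and put $H_0(x)=\{P\in\cP:P(x)=0\}$ for $x\in E$. Let $H_{k+1}(x_0)$ consist of those $P_0\in H_k(x_0)$ for which the following holds: for every $\epsilon>0$ there is $\delta>0$ such that any $x_1,\dots,x_{k^\#}\in E\cap B(x_0,\delta)$ admit $P_i\in H_k(x_i)$ with
$$|\partial^\alpha(P_i-P_j)(x_j)|\le\epsilon|x_i-x_j|^{m-|\alpha|}\qquad(|\alpha|\le m,\ 0\le i,j\le k^\#).$$
Then $H_{2D+1}(x)=\{T_xF: F\in C^m(\R^n),\ F|_E=0\}$ for every $x\in E$.
\end{theorem}

Equal points may be given equal polynomials, so it suffices to test lists of at most $k^\#$ distinct points different from $x_0$. By \cite{BM} one may take $k^\#=2^D$.

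\begin{definition}[configurations]
A \emph{configuration} is a list $\sigma=((x_1,J_1),\dots,(x_N,J_N))$ with $0\le N\le k^\#$. Here the $x_i$ are distinct points of $\R^n\setminus\{0\}$, and the \emph{labels} $J_i$ are linear subspaces of $\cP_0$. Put $r(\sigma)=\max|x_i|$ and $x_0=0$. For $p\in\cP_0$ define
$$|p|_\sigma:=\inf\ \max_{\substack{0\le i\ne j\le N\\ |\alpha|\le m}}\frac{|\partial^\alpha(P_i-P_j)(x_j)|}{|x_i-x_j|^{m-|\alpha|}},$$
where $P_0=p$ and the infimum is over all $P_1,\dots,P_N\in\cP$ with $j_{x_i}P_i\in J_i$. For $N=0$ put $r(\sigma)=|p|_\sigma=0$. Note that $|\cdot|_\sigma$ is a seminorm.
\end{definition}

\begin{lemma}\label{taylorwhitney}
\begin{enumerate}
\item[(a)] If $G\in C^m(\R^n)$, $G(0)=0$ and $j_{x_i}G\in J_i$ for all $i$, then
$$|J^m(G)|_\sigma\le C\max_{|\alpha|=m}\ \sup_{|x|\le r(\sigma)}|\partial^\alpha G(x)-\partial^\alpha G(0)|.$$
\item[(b)] If $r(\sigma)\le1$ and $|p|_\sigma<M$, then there is a flat $F$ with $\|F\|\le CM$ and $j_{x_i}(p-F)\in J_i$ for all $i$.
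\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $P_i=T_{x_i}G$ and apply Taylor's theorem. For (b), choose polynomials $P_i$ for which the maximum above is less than $M$. Comparing with $P_0=p$ gives $|\partial^\alpha(p-P_i)(x_i)|\le M$. Whitney's extension theorem \cite{W1} on $\{x_0,\dots,x_N\}$ now gives $F\in C^m(\R^n)$ with $\|F\|\le CM$ and $T_{x_i}F=p-P_i$ for $0\le i\le N$.
\end{proof}

\begin{definition}[the classes $\cI_k$]
For a sequence $\Sigma=(\sigma_\nu)$ of configurations with $r(\sigma_\nu)\to0$, define the subspace
$$\cN(\Sigma):=\{p\in\cP_0:|p|_{\sigma_\nu}\to0\}.$$
Put $\cI_0=\{\cP_0\}$. Let $\cI_{k+1}$ be the class of the spaces $\cN(\Sigma)$ for which all labels in $\Sigma$ belong to $\cI_k$.
\end{definition}

Empty configurations show that $\cI_0\subset\cI_1$, and so $\cI_k\subset\cI_{k+1}$ by induction. Interleaving two sequences shows that $\cI_k$ is closed under finite intersections. Since $\cP$ is finite dimensional, it is closed under all intersections. This justifies the next definition.

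\begin{definition}[the radical]
For a subspace $I\subset\cP_0$, let $\rad_k(I)$ be the smallest member of $\cI_k$ that contains $I$. The \emph{$C^m$-radical} of $I$ is $\rad(I):=\rad_{2D+1}(I)$.
\end{definition}

We have $\rad_{k+1}(I)\subset\rad_k(I)$, and $J\in\cI_k$ if and only if $J=\rad_k(J)$. The recursion can be written without sequences.

\begin{lemma}\label{epsdelta}
Let $Q_1,\dots,Q_L$ span $I$, and let $p\in\cP_0$. Then $p\in\rad_{k+1}(I)$ if and only if for every $\epsilon>0$ there is $\delta>0$ such that
$$\bigl[\,r(\sigma)<\delta\ \text{ and }\ |Q_l|_\sigma<\delta\text{ for all }l\,\bigr]\ \Longrightarrow\ |p|_\sigma<\epsilon$$
for every configuration $\sigma$ whose labels satisfy $J_i=\rad_k(J_i)$.
\end{lemma}

\begin{proof}
Each of the two conditions fails exactly when there is a sequence $\Sigma$, with labels in $\cI_k$ and radii tending to zero, such that $I\subset\cN(\Sigma)$ and $p\notin\cN(\Sigma)$.
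\end{proof}

\subsection{Constructing a set from an ideal}

\begin{proposition}\label{realize}
Every member of $\cI_k$ equals $I^m(E)$ for some countable compact set $E\ni0$. In particular it is an ideal.
\end{proposition}

\begin{proof}
We use induction on $k$, starting from $\cP_0=I^m(\{0\})$. Let $I=\cN(\Sigma)\ne\cP_0$, where the labels of $\Sigma$ lie in $\cI_k$. Let $Q_1,\dots,Q_L$ span $I$.

\emph{Step 1: separating the scales.}
Passing to a subsequence can only enlarge $\cN$. Call a sequence \emph{stable} if all its subsequences have the same $\cN$. Every sequence has a stable subsequence, namely any subsequence that maximizes $\dim\cN$.

Given $p\in\cP_0\setminus I$, take a subsequence of $\Sigma$ along which $|p|_{\sigma_\nu}$ is bounded away from zero, and then a stable subsequence $\Sigma'$ of it. The terms of $\Sigma'$ are nonempty, $I\subset\cN(\Sigma')$, and $p\notin\cN(\Sigma')$. By finite dimensionality, $I=\cN(\Sigma_1)\cap\dots\cap\cN(\Sigma_s)$ for finitely many such stable subsequences.

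Form a new sequence by taking terms from $\Sigma_1,\dots,\Sigma_s$ in cyclic order, each time far enough out. By stability its space $\cN$ is still $I$. We may therefore assume that every $\sigma_\nu$ is nonempty and that
\begin{equation}\label{sparse}
r_1\le1,\qquad r_{\nu+1}\le a_\nu/100,
\end{equation}
where $r_\nu$ and $a_\nu$ are the largest and smallest norms of the points of $\sigma_\nu$.

\emph{Step 2: grafting.}
Fix $\nu$ and write $\sigma_\nu=((x_i,J_i))_i$. By induction $J_i=I^m(E_i)$, with $E_i\ni0$ countable and compact. Put $M_\nu=1/\nu+\max_l|Q_l|_{\sigma_\nu}$, so that $M_\nu\to0$. Lemma \ref{taylorwhitney}(b) gives flat functions $F_l$ with $\|F_l\|\le CM_\nu$ and $j_{x_i}(Q_l-F_l)\in I^m(E_i)$. So there are $G_{li}\in C^m(\R^n)$, vanishing on $E_i$, such that
$$R_{li}:=(Q_l-F_l)(x_i+\cdot)-G_{li}$$
is flat. For $\eta>0$ define
$$F_{l,\nu}(x):=F_l(x)+\sum_i\chi\Big(\frac{x-x_i}{\eta}\Big)R_{li}(x-x_i),\qquad K_\nu:=\bigcup_i\Big(x_i+\big(E_i\cap\overline{B(\eta)}\big)\Big).$$
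Since $R_{li}$ is flat, $\|\chi(\cdot/\eta)R_{li}\|\to0$ as $\eta\to0$. Choose $\eta=\eta_\nu$ so small that $\|F_{l,\nu}\|\le(C+1)M_\nu$ for all $l$, and that the balls $B(x_i,2\eta)$ are disjoint and lie in the shell $\{a_\nu/2<|x|<2r_\nu\}$. Then $F_{l,\nu}$ is flat and equals $Q_l$ on $K_\nu$. By Taylor's theorem,
\begin{equation}\label{smallF}
|\partial^\alpha F_{l,\nu}(x)|\le CM_\nu|x|^{m-|\alpha|}\qquad(|\alpha|\le m).
\end{equation}

\emph{Step 3: the set.}
The set $E=\{0\}\cup\bigcup_\nu K_\nu$ is countable and compact. Let
$$\theta_\nu(x)=\chi\big(x/(2r_\nu)\big)-\chi(4x/a_\nu).$$
This function equals $1$ on $K_\nu$, is supported in $\{a_\nu/4\le|x|\le4r_\nu\}$, and satisfies $|\partial^\alpha\theta_\nu(x)|\le C|x|^{-|\alpha|}$. The supports are disjoint by \eqref{sparse}. By \eqref{smallF} the function $\sum_\nu\theta_\nu F_{l,\nu}$ is flat, and it equals $Q_l$ on $E$. Hence $I\subset I^m(E)$.

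Conversely, let $G\in C^m(\R^n)$ vanish on $E$. At each point $x_i$ of each $\sigma_\nu$ we have $j_{x_i}G\in I^m(E_i\cap\overline{B(\eta_\nu)})=J_i$. Lemma \ref{taylorwhitney}(a) gives $|J^m(G)|_{\sigma_\nu}\to0$, that is, $J^m(G)\in I$.
\end{proof}

\subsection{The characterization of ideals of the form $I^m(E)$}

\begin{proposition}\label{glaeser}
Let $E$ be compact, $a\in E$, $P\in\cP$ and $k\ge0$. If $j_aP\in\rad_k(I^m(E-a))$, then $P\in H_k(a)$.
\end{proposition}

\begin{proof}
For $k=0$ both conditions say that $P(a)=0$. Assume the statement for $k$. To prove it for $k+1$, translate so that $a=0$, and let $P\in\rad_{k+1}(I^m(E))$. Then $P\in\rad_k(I^m(E))$, so $P\in H_k(0)$.

Choose $G_1,\dots,G_L\in C^m(\R^n)$ that vanish on $E$ and whose jets $Q_l$ span $I^m(E)$. Given distinct $x_1,\dots,x_N\in E\setminus\{0\}$ with $N\le k^\#$, form the configuration $\sigma$ with labels
$$J_i:=\rad_k(I^m(E-x_i))\in\cI_k.$$
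We have $j_{x_i}G_l\in I^m(E-x_i)\subset J_i$. By Lemma \ref{taylorwhitney}(a), $|Q_l|_\sigma\to0$ as $r(\sigma)\to0$, uniformly in the choice of the points.

Given $\epsilon>0$, Lemma \ref{epsdelta} therefore shows that $|P|_\sigma<\epsilon$ whenever $r(\sigma)$ is small enough. The polynomials $P_i$ that witness this inequality satisfy $j_{x_i}P_i\in J_i$, so $P_i\in H_k(x_i)$ by the induction hypothesis. Thus $P\in H_{k+1}(0)$.
\end{proof}

\begin{theorem}\label{main}
Let $m,n\ge1$ and let $I\subset\cP^m_0(\R^n)$ be an ideal. Then $\rad(I)$ is the smallest ideal of the form $I^m(E)$ that contains $I$. The following are equivalent:
\begin{enumerate}
\item[(a)] $I=I^m(E)$ for some set $E\ni0$;
\item[(b)] $I=I^m(E)$ for some countable compact set $E\ni0$;
\item[(c)] $I=\rad(I)$.
\end{enumerate}
Moreover, any intersection of ideals of the form $I^m(E)$ is again of that form.
\end{theorem}

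\begin{proof}
Let $E\ni0$. By Remark \ref{basic}(i) we may take $E$ compact. Proposition \ref{glaeser} and Theorem \ref{fefferman} give
$$\rad(I^m(E))\subset H_{2D+1}(0)=I^m(E),$$
so $I^m(E)\in\cI_{2D+1}$. Conversely, by Proposition \ref{realize} every member of $\cI_{2D+1}$ is the ideal of a countable compact set. Hence $\cI_{2D+1}$ is exactly the class of the ideals $I^m(E)$, and all the assertions follow.
\end{proof}

In particular, $\rad$ commutes with $C^m$ changes of coordinates that fix the origin.

\section{Calculating the radical}

\subsection{An algorithm}

\begin{theorem}\label{algorithm}
Fix $m,n,L$. The relation ``$p\in\rad(\operatorname{span}\{Q_1,\dots,Q_L\})$'' is a semi-algebraic subset of $\cP_0^{L+1}$. The $L$-tuples that are bases of ideals of the form $I^m(E)$ form a semi-algebraic subset of $\cP_0^L$. Both sets are defined over $\mathbb Q$, and defining formulas for them can be computed.
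\end{theorem}

\begin{proof}
Encode each label by a $D$-tuple that spans it. Then ``$|p|_\sigma<M$'' is a first order formula in the language of ordered fields. The same is trivially true of ``$p\in\rad_0(I)$''. If ``$p\in\rad_k(I)$'' is such a formula in $p$ and a spanning tuple of $I$, then so is ``$J=\rad_k(J)$''. Since configurations have at most $k^\#$ points, Lemma \ref{epsdelta} then gives a formula for ``$p\in\rad_{k+1}(I)$''. After $2D+1$ steps we have a formula for the first set.

By Theorem \ref{main}, the second set consists of the linearly independent tuples whose span equals its radical. Tarski--Seidenberg quantifier elimination \cite{BCR} finishes the proof.
\end{proof}

We make no claim that this algorithm is practical. For $m=2$ there is a direct formula, which we derive next.

\subsection{Removing linear parts}
Write $\R^n=\R^d\times\R^{n-d}$, with coordinates $(v,w)$. For an ideal $I\subset\cP_0^m(\R^d)$ put
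$$\widehat I:=\{p\in\cP_0^m(\R^n):p(\cdot,0)\in I\}.$$

\begin{lemma}\label{hat}
We have $\widehat{I^m(E')}=I^m(E'\times\{0\})$ for $0\in E'\subset\R^d$, and $\rad(\widehat I\,)=\widehat{\rad(I)}$.
\end{lemma}

\begin{proof}
The first identity holds because flat functions can be restricted to $\R^d$, or extended from $\R^d$ independently of $w$. With Theorem \ref{main} it gives $\rad(\widehat I\,)\subset\widehat{\rad(I)}$.

Now suppose $\widehat I\subset I^m(E)$. There is a map $F$ with flat components such that $w=F(v,w)$ on $E$. The local $C^m$ diffeomorphism $(v,w)\mapsto(v,w-F(v,w))$ has the $m$-jet of the identity, and near the origin it carries $E$ to a set $E'\times\{0\}$. Hence $I^m(E)=\widehat{I^m(E')}$. It follows that $I\subset I^m(E')$, and so $\widehat{\rad(I)}\subset I^m(E)$. This gives the reverse inclusion.
\end{proof}

\begin{lemma}\label{normal}
Let $J\subset\cP^2_0(\R^n)$ be an ideal. There are linear coordinates $(v,w)\in\R^d\times\R^{n-d}$, a homogeneous quadratic map $\beta:\R^d\to\R^{n-d}$, and a space $U$ of quadratic forms on $\R^d$, such that
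$$J=\{f\in\cP^2(\R^n):J^2(f\circ\phi)\in U\},\qquad\text{where }\phi(v)=(v,\beta(v)).$$
In other words, $J=\widehat U$ in the coordinates $(v,w-\beta(v))$.
\end{lemma}

\begin{proof}
Choose coordinates in which the linear parts of the elements of $J$ form the span of the $w_j$. Multiplying by linear forms shows that $J$ contains every quadratic monomial divisible by some $w_j$. Hence $J$ contains elements $w_j-\beta_j(v)$, with $\beta_j$ quadratic forms. These elements and those monomials span the kernel of the projection $f\mapsto J^2(f\circ\phi)$ onto $\cP^2(\R^d)$. Take $U=J\cap\cP^2(\R^d)$.
\end{proof}

\subsection{The radical of an ideal of $2$-jets}
By the last two lemmas it suffices to treat a linear space $I$ of quadratic forms on $\R^n$. Let $Z\subset S^{n-1}$ be their set of common zeros on the sphere. If $Z=\emptyset$, then the origin is isolated in every $E$ with $I\subset I^2(E)$, and so $\rad(I)=\cP_0$. For $\omega\in Z$, let $I_\omega$ be the ideal generated by $\{j_\omega Q:Q\in I\}$.

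We use Whitney's spectral theorem \cite{W2}, \cite[Chapter II]{M}. It states that if $\mathcal O\subset\R^n$ is open, then $f\in C^m(\mathcal O)$ lies in the closure of an ideal $\mathcal J$ of the ring $C^m(\mathcal O)$ if and only if $T_af\in T_a\mathcal J$ for every $a\in\mathcal O$. The topology is that of locally uniform convergence of the derivatives up to order $m$.

\begin{theorem}\label{quadratic}
Let $m=2$, and let $I$ be a space of quadratic forms with $Z\ne\emptyset$. Then
\begin{equation}\label{formula}
\rad(I)=\{p:\ p\text{ is a quadratic form and }j_\omega p\in I_\omega\text{ for all }\omega\in Z\}.
\end{equation}
For each $p\in\cP_0\setminus\rad(I)$ there is a compact semi-algebraic $V\ni0$ with $I\subset I^2(V)$ and $p\notin I^2(V)$.
\end{theorem}

\begin{proof}
Let $p$ belong to the right side of \eqref{formula}, and let $I\subset I^2(E)$. We show that $p\in I^2(E)$. Let $Q_1,\dots,Q_L$ span $I$, and choose flat $F_l$ with $Q_l=F_l$ on $E$. By homogeneity, at every $a\ne0$ the jet $j_ap$ is a combination of the $j_aQ_l$ with coefficients in $\cP$. (If $a/|a|\notin Z$, one of the $j_aQ_l$ is a unit.)

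By the spectral theorem, for each integer $s\ge1$ there are $S_{l,s}\in C^2(\R^n\setminus\{0\})$ such that the derivatives of order at most two of $R_s:=p-\sum_lS_{l,s}Q_l$ are bounded by $1/s$ on $K=\{1/2\le|x|\le2\}$. The function
$$G_{\rho,s}(x):=\rho^2R_s(x/\rho)+\sum_lS_{l,s}(x/\rho)F_l(x)$$
equals $p$ on $E\cap\rho K$. Since the $F_l$ are flat, for fixed $s$ and all small $\rho$ it satisfies $|\partial^\alpha G_{\rho,s}|\le(2/s)\rho^{2-|\alpha|}$ on $\rho K$ for $|\alpha|\le2$. If $s(\nu)\to\infty$ slowly enough, then
$$\sum_{\nu\ge0}\big(\chi(2^\nu x)-\chi(2^{\nu+1}x)\big)\,G_{2^{-\nu},s(\nu)}(x)$$
is flat and equals $p$ on $E\cap B(1)$. So $p\in I^2(E)$, and $p\in\rad(I)$ by Theorem \ref{main}.

Now let $p\in\cP_0$ lie outside the right side of \eqref{formula}. By Theorem \ref{main} it remains only to construct $V$.

\emph{Case 1: $p$ has a nonzero linear part.}
Choose coordinates $(t,y)$ with $(1,0)\in Z$. Choose $b\in\R^{n-1}$ so that the linear part of $p$ does not vanish identically on $V=\{(t,t^{3/2}b):0\le t\le1\}$. On $V$, each $Q\in I$ equals a flat function $c_1|t|^{5/2}+c_2t^3$, while $|p|\ge ct^{3/2}$ near the origin for some $c>0$. So $V$ is as required.

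\emph{Case 2: $p$ is a quadratic form and $j_\omega p\notin I_\omega$ for some $\omega\in Z$.}
Choose coordinates $(t,y)$ with $\omega=(1,0)$. For a quadratic form $q$ write $\tilde q(y)=q(1,y)$. Let $J\subset\cP_0^2(\R^{n-1})$ be the ideal generated by the $\tilde Q$ with $Q\in I$. Since $q=t^2\tilde q(y/t)$, we have $\tilde p\notin J$. Apply Lemma \ref{normal} to $J$, and write $y=(v,w)$ accordingly. Then $f:=J^2(\tilde p\circ\phi)\notin U$.

We choose a finite set $X\subset\R^d$ on which every element of $U$ agrees with an affine function. There are three subcases.
\begin{enumerate}
\item[(i)] If $f(0)\ne0$, take $X=\{0\}$.
\item[(ii)] If $f(0)=0$ and $\nabla f(0)\ne0$, take $X=\{0,\nabla f(0)\}$.
\item[(iii)] If $f$ is a quadratic form, choose a linear functional $\lambda$ on quadratic forms with $\lambda(U)=0$ and $\lambda(f)\ne0$, and define $X$ as follows.
\end{enumerate}
Diagonalizing $\lambda$ gives
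$$\lambda(q)=\sum_{i=1}^{d_+}q(e_i^+)-\sum_{i=1}^{d_-}q(e_i^-),$$
where $d_++d_-\ge1$ and the vectors $e_i^\pm$ are jointly linearly independent. Give the span of the $e_i^+$ the inner product that makes them orthonormal. Let $X_+$ be the vertex set of a regular simplex in this span, with center $0$ and circumradius $\sqrt{d_+}$. (If $d_+=0$, then $X_+=\{0\}$.) The mean of a quadratic form $q$ over $X_+$ is $\sum_iq(e_i^+)$. Define $X_-$ likewise, and put $X=X_+\cup X_-$.

Let $\mu(h)$ be the mean of $h$ over $X_+$ minus its mean over $X_-$. Then $\mu$ annihilates affine functions and equals $\lambda$ on quadratic forms. The set $X$ has $d_++d_-+2$ points, and its affine span has dimension $d_++d_-$. Hence a function $h$ on $X$ is affine if and only if $\mu(h)=0$. This applies to all elements of $U$.\footnote{This construction is a real counterpart of the known smoothability of local algebras with Hilbert function $(1,d,1)$; see \cite{CEVV}.}

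In all three subcases put
$$V=\{(t,t\phi(t\xi)):\xi\in X,\ 0\le t\le1\}=\{(t,t^2\xi,t^3\beta(\xi)):\xi\in X,\ 0\le t\le1\}.$$
Let $Q\in I$ and $q=J^2(\tilde Q\circ\phi)\in U$. Write $q(\xi)=c_0+c\cdot\xi$ on $X$. On the arc indexed by $\xi$ we have $Q=t^4q(\xi)+h_\xi(t)$, where $h_\xi$ is a polynomial divisible by $t^5$. Choose $\chi_\xi\in C_c^\infty(\R^d)$ equal to $1$ at $\xi$ and to $0$ on the rest of $X$. Then on $V$
$$Q=c_0t^4+t^2\,c\cdot v+\sum_{\xi\in X}h_\xi(t)\chi_\xi(v/t^2),$$
where the sum is defined to be zero for $t\le0$. The derivatives of the sum of order $j\le2$ are $O(t^{5-2j})$ as $t\to0^+$, uniformly in $y$. So the right side is flat, and $I\subset I^2(V)$.

Finally, suppose that $p=F$ on $V$ with $F$ flat. The functions $g_t(v)=t^{-2}F(t,t\phi(v))$ tend to zero in $C^2(\{|v|\le1\})$ as $t\to0^+$. They also satisfy
$$g_t(t\xi)=\tilde p(\phi(t\xi))=f(t\xi)+O(t^3)\qquad(\xi\in X).$$
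In subcase (i) this gives $f(0)=o(1)$. In (ii), subtracting the two equations gives $t|\nabla f(0)|^2=o(t)$. In (iii), applying $\mu$ and Taylor's theorem gives $t^2\lambda(f)=o(t^2)$. Each of these is a contradiction, so $p\notin I^2(V)$.
\end{proof}

\begin{corollary}\label{m2}
For every $n$, each ideal $I^2(E)$ is a finite intersection of ideals $I^2(V_i)$ with $V_i$ semi-algebraic.
\end{corollary}

\begin{proof}
The ideal $\cP_0=I^2(\{0\})$ needs no argument. The change of coordinates in Lemma \ref{normal} is a polynomial automorphism. By that lemma and Lemma \ref{hat}, we may therefore assume that $I=\rad(I)$ is a space of quadratic forms. Then $Z\neq\emptyset$, and Theorem \ref{quadratic} writes $I$ as an intersection of ideals of semi-algebraic sets. Finitely many of them suffice, since $\cP$ is finite dimensional.
\end{proof}

\section{Closed ideals that are not radical}

\subsection{Background on closed ideals}
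We recall Definitions 2.6, 2.10 and 2.12 of \cite{FS1}. A direction $\omega\in S^{n-1}$ is \emph{forbidden} for $I$ if there are $Q_1,\dots,Q_L\in I$ and $c>0$ such that $\sum|Q_l(x)|>c|x|^m$ for all small $x\ne0$ with $x/|x|$ close to $\omega$. The remaining directions form the set $\Allow(I)$.

A jet $p\in\cP_0$ belongs to $cl(I)$ if there are $A>0$ and $Q_1,\dots,Q_L\in I$ with the following property. For each $\epsilon>0$ there are $\delta,r>0$ such that, for each $\rho\in(0,r]$, some $C^m$ functions $F,S_1,\dots,S_L$ on $\{\rho/4<|x|<4\rho\}$ satisfy
\begin{gather}
|\partial^\alpha F|\le\epsilon\rho^{m-|\alpha|},\qquad|\partial^\alpha S_l|\le A\rho^{-|\alpha|}\qquad(|\alpha|\le m),\label{bounds}\\
p=F+\sum_lS_lQ_l\quad\text{where }\rho/2<|x|<2\rho\text{ and }\dist(x/|x|,\Allow(I))<\delta.\label{identity}
\end{gather}
The ideal $I$ is \emph{closed} if $cl(I)=I$. Taking $\rho=|x|$, we see that each $p\in cl(I)$ satisfies
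\begin{equation}\label{pointwise}
|p(x)|\le\epsilon|x|^m+A\sum_l|Q_l(x)|\quad\text{if }0<|x|\le r\text{ and }\dist(x/|x|,\Allow(I))<\delta.
\end{equation}
The operation $cl$ preserves inclusions, and $\rad(I)$ is closed by Theorem \ref{main} and \cite[Theorem 2.18]{FS1}. Hence $cl(I)\subset\rad(I)$.

\begin{lemma}\label{hatclosed}
If $I\subset\cP_0^m(\R^d)$ is closed, then so is $\widehat I\subset\cP_0^m(\R^n)$.
\end{lemma}

\begin{proof}
Restricting to $\R^d$ the inequality that defines a forbidden direction shows that $\Allow(I)\times\{0\}\subset\Allow(\widehat I\,)$. If $p\in cl(\widehat I\,)$, we may therefore restrict \eqref{bounds} and \eqref{identity} to $\R^d$. This gives $p(\cdot,0)\in cl(I)=I$.
\end{proof}

\subsection{Three examples}
We use the fact that a polynomial which is $O(|x|^k)$ near the vertex of a nonempty open cone has no terms of degree less than $k$.

\begin{example}[$m\ge4$, $n=2$]\label{ex1}
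The ideal $I=\operatorname{span}\{t^ay^b:b\ge1,\ m-1\le a+b\le m\}$ is closed, and $t^{m-4}y^2\in\rad(I)\setminus I$.

All elements of $I$ vanish on the $t$-axis, so $(1,0)\in\Allow(I)$. Let $p\in cl(I)$. By \eqref{pointwise} with $\epsilon=1$, it has no terms of degree less than $m-1$. By \eqref{pointwise} with arbitrary $\epsilon$, we have $p(t,0)=o(t^m)$ as $t\to0^+$, so $p(t,0)\equiv0$. Thus $p\in I$.

Now let $I\subset I^m(E)$. By Remark \ref{basic}(ii), $E$ lies in $\{|y|\le|t|\}$ near the origin. Choose a flat $F$ with $t^{m-2}y=F$ on $E$. Then $t^{m-4}y^2=(F/t^m)F$ on $E\setminus\{0\}$ near the origin. Remark \ref{basic}(iii) with $S=F/t^m$ gives $t^{m-4}y^2\in I^m(E)$.
\end{example}

\begin{example}[$m=3$, $n=3$]\label{ex2}
Let $I$ be spanned by $y_1^2-t^3$, $y_1y_2$, and the nine cubic monomials other than $t^3$. This ideal is closed, and $y_2^2\in\rad(I)\setminus I$.

All elements of $I$ are $o(t^3)$ along the curve $\gamma(t)=(t,t^{3/2},0)$, so $(1,0,0)\in\Allow(I)$. Let $p\in cl(I)$. By \eqref{pointwise} it has no linear terms. On the plane $y_1=0$ all elements of $I$ are $O(|x|^3)$, so \eqref{pointwise} shows that the quadratic part of $p$ vanishes on that plane. Modulo $I$ we may therefore assume that $p=aty_1+bt^3$. Applying \eqref{pointwise} along $\gamma$ gives $at^{5/2}+bt^3=o(t^3)$, so $a=b=0$.

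Now let $I\subset I^3(E)$. Again $E$ lies in $\{|y|\le|t|\}$ near the origin. On $E$ we have $y_1^2=t^3+F_1$ and $y_1y_2=F_2$, with $F_1,F_2$ flat. Hence $y_2^2=SF_2$ on $E\setminus\{0\}$ near the origin, where
$$S=\frac{F_2/t^3}{1+F_1/t^3}.$$
Remark \ref{basic}(iii) gives $y_2^2\in I^3(E)$.
\end{example}

The last example has a different cause. The definition of $cl(I)$ requires $A$ to be independent of $\epsilon$, while the proof of Theorem \ref{quadratic} needs no such uniformity.

\begin{example}[$m=2$, $n=4$]\label{ex3}
In coordinates $(t,u,v,z)$, let $I$ be spanned by
$$Q_1=tz-uv,\qquad Q_2=z(u+v),\qquad Q_3=z^2.$$
This ideal is closed, and $uz\in\rad(I)\setminus I$.

The common zeros form the two planes $\{z=u=0\}$ and $\{z=v=0\}$, and all directions in these planes are allowed. At a zero $\omega$ with $u+v\ne0$ we have $j_\omega z\in I_\omega$. The only other zeros on the sphere are $(\pm1,0,0,0)$. There $uz=(u/t)Q_1+u^2v/t$, and the last term has zero $2$-jet. So $uz\in\rad(I)$ by Theorem \ref{quadratic}. Clearly $uz\notin I$.

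Let $p\in cl(I)\subset\rad(I)$. By Theorem \ref{quadratic}, $p$ is a quadratic form that vanishes on both planes. Modulo $I$ we may thus assume that $p=z(at+bu)$. After changing $A$, we may use the basis $Q_1,Q_2,Q_3$ in \eqref{identity}. By homogeneity we may rescale to $\rho=1$. Fix $0<\tau<1/2$, and restrict \eqref{identity} to the points $(1,u,v,uv)$. For $(u,v)$ near $(\tau,0)$ or near $(0,\tau)$ we get
$$uv(a+bu)=F+S_2\,uv(u+v)+S_3\,u^2v^2.$$
Differentiating in $v$ at $(\tau,0)$, and in $u$ at $(0,\tau)$, gives
$$a\tau+b\tau^2=\tau^2S_2(1,\tau,0,0)+O(\epsilon),\qquad a\tau=\tau^2S_2(1,0,\tau,0)+O(\epsilon).$$
By \eqref{bounds}, these two values of $S_2$ are bounded by $A$ and differ by at most $2A\tau$. Letting $\epsilon\to0$ gives $|a|\le A\tau$ and $|b|\le2A\tau$. Letting $\tau\to0$ gives $a=b=0$. So $I$ is closed.
\end{example}

\begin{theorem}\label{sharp}
Every closed ideal in $\cP_0^m(\R^n)$ has the form $I^m(E)$ if and only if $m=1$, $n=1$ or $m+n\le5$.
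\end{theorem}

\begin{proof}
The ``if'' part is \cite[Theorem 1.1]{FS2}. Every other pair satisfies $m\ge4$ and $n\ge2$, or $m=3$ and $n\ge3$, or $m=2$ and $n\ge4$. Take $I$ from Example \ref{ex1}, \ref{ex2} or \ref{ex3}, respectively. Then $\widehat I\subset\cP_0^m(\R^n)$ is closed by Lemma \ref{hatclosed}, and it differs from its radical by Lemma \ref{hat}. By Theorem \ref{main} it is not of the form $I^m(E)$.
\end{proof}

\section{Counterexamples to Zobin's conjecture}

Call a set \emph{definable} if it is definable in some o-minimal expansion of the real field. Semi-algebraic sets are definable. We use the following standard facts \cite{vdD}. A definable subset of $\R$ is a finite union of points and intervals. A definable function on $(0,t_0)$ is $C^m$ on a smaller interval $(0,t_1)$, has definable derivatives there, and has a limit in $[-\infty,\infty]$ at $0$. As before, $x=(t,y)\in\R\times\R^{n-1}$.

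\begin{lemma}\label{tame}
Let $V\ni0$ be definable, and suppose that $y_j^m$ and $t^{m-1}y_j$ belong to $I^m(V)$ for all $j$. If $p\in\cP_0$ and $p(x)=o(|x|^m)$ as $x\to0$ in $V$, then $p\in I^m(V)$.
\end{lemma}

\begin{proof}
After intersecting with a small ball, we may assume that $V\subset\{|y|\le|t|\}$. On $V$ we have $t^{m-1}y=F(t,y)$ for a map $F$ with flat components. If $(t,y)$ and $(t,y')$ both lie in $V$, the mean value theorem gives
$$|t|^{m-1}|y-y'|=|F(t,y)-F(t,y')|\le o(|t|^{m-1})\,|y-y'|.$$
Hence $V$ has at most one point over each small $t$.

By definability there are two possibilities for small $t>0$. Either $V$ has no point over any such $t$, or it has exactly one point $(t,g(t))$ over each. Put $h(t)=0$ in the first case and $h(t)=p(t,g(t))$ in the second. Then $h$ is definable and $h=o(t^m)$.

Suppose that $h^{(j)}=o(t^{m-j})$ for some $j<m$. The definable function $h^{(j+1)}(t)/t^{m-j-1}$ has a limit in $[-\infty,\infty]$ as $t\to0^+$, and L'H\^opital's rule forces this limit to be zero. By induction, $h^{(j)}=o(t^{m-j})$ for all $j\le m$.

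Define $h$ in the same way for $t<0$, and put $h(0)=0$. Then $(t,y)\mapsto h(t)$ is $C^m$ near the origin, has zero $m$-jet, and agrees there with $p$ on $V$.
\end{proof}

\begin{theorem}\label{zobin}
Define a curve $\gamma:(0,1]\to\R^n$ and a jet $p$ by
\begin{align*}
\gamma(t)&=\big(t,\ t^{m+2}\sin(1/t),\ 0,\dots,0\big),&p&=t^{m-2}y_1&&\text{if }m\ge4,\ n\ge2;\\
\gamma(t)&=\big(t,\ t^{3/2},\ t^{9/2}\sin(1/t),\ 0,\dots,0\big),&p&=y_1y_2&&\text{if }m=3,\ n\ge3.
\end{align*}
Let $E=\{0\}\cup\gamma((0,1])$. Then $p\notin I^m(E)$, but $p\in I^m(V)$ for every definable $V\ni0$ with $I^m(E)\subset I^m(V)$. Consequently $I^m(E)$ is neither the ideal of a semi-algebraic set nor an intersection of ideals of definable sets.
\end{theorem}

\begin{proof}
For $b=1,2$, the $j$-th derivative of $t^a\sin^b(1/t)$ is $O(t^{a-2j})$. So this function, extended by zero to $t\le0$, is flat when $a>2m$. Likewise $|t|^a$ is flat when $a>m$.

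If $m\ge4$, then on $E$
$$y_1^2=t^{2m+4}\sin^2(1/t),\qquad t^{m-1}y_1=t^{2m+1}\sin(1/t),\qquad y_j=0\quad(j\ge2).$$
If $m=3$, then on $E$
\begin{gather*}
y_1^2-t^3=0,\qquad t^2y_1=t^{7/2},\qquad y_j=0\quad(j\ge3),\\
y_2^2=t^9\sin^2(1/t),\qquad t^2y_2=t^{13/2}\sin(1/t).
\end{gather*}
All the right sides are flat, so all the left sides lie in $I^m(E)$. As $I^m(E)$ is an ideal, it contains $y_j^m$ and $t^{m-1}y_j$ for every $j$.

Let $V$ be definable with $I^m(E)\subset I^m(V)$. Every element of $I^m(V)$ is $o(|x|^m)$ on $V$. If $m\ge4$, this gives $y_1=o(|x|^{m/2})=o(|x|^2)$ on $V$. If $m=3$, it gives $y_1=O(|x|^{3/2})$ and $y_2=o(|x|^{3/2})$ on $V$. In both cases $p=o(|x|^m)$ on $V$, so $p\in I^m(V)$ by Lemma \ref{tame}.

It remains to show that $p\notin I^m(E)$. In both cases $\gamma^{(j)}(t)=O(t^{1-j})$ for $0\le j\le m$. Let $F$ be flat. By the chain rule, $(F\circ\gamma)^{(m)}$ is a linear combination of terms
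$$(\partial^\alpha F)(\gamma)\,\gamma_{i_1}^{(j_1)}\cdots\gamma_{i_s}^{(j_s)},\qquad|\alpha|=s,\quad j_1+\dots+j_s=m.$$
Each such term is $o(t^{m-s})\,O(t^{s-m})=o(1)$. On the other hand, in both cases $p(\gamma(t))=t^{2m}\sin(1/t)$. The $m$-th derivative of this function is $(-1)^m\sin^{(m)}(1/t)+O(t)$, which does not tend to zero. So $p$ agrees on $E$ with no flat function.
\end{proof}

\begin{corollary}
Every ideal $I^m(E)\subset\cP_0^m(\R^n)$ is a finite intersection of ideals of semi-algebraic sets if and only if $m\le2$, $n=1$ or $(m,n)=(3,2)$. For $m\ne2$, Zobin's conjecture holds if and only if $m=1$, $n=1$ or $(m,n)=(3,2)$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{zobin}, Corollary \ref{m2} and \cite[Theorem 1.1]{FS2}.
\end{proof}

\begin{question}[the remaining case]
For which $n\ge4$ is every $I^2(E)\subset\cP_0^2(\R^n)$ the ideal of a single semi-algebraic set?
\end{question}

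\begin{thebibliography}{CEVV}

\bibitem[BM]{BM} E.~Bierstone and P.~D.~Milman, {\em $C^m$-norms on finite sets and $C^m$ extension criteria}, Duke Math. J. 137 (2007), 1--18.

\bibitem[BMP]{BMP} E.~Bierstone, P.~D.~Milman and W.~Paw\l ucki, {\em Differentiable functions defined in closed sets. A problem of Whitney}, Invent. Math. 151 (2003), 329--352.

\bibitem[BCR]{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, {\em Real algebraic geometry}, Springer, 1998.

\bibitem[CEVV]{CEVV} D.~Cartwright, D.~Erman, M.~Velasco and B.~Viray, {\em Hilbert schemes of 8 points}, Algebra Number Theory 3 (2009), 763--795.

\bibitem[vdD]{vdD} L.~van den Dries, {\em Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem[F1]{F1} C.~Fefferman, {\em Whitney's extension problem for $C^m$}, Ann. of Math. (2) 164 (2006), 313--359.

\bibitem[F2]{F2} C.~Fefferman, {\em A few unsolved problems}, Ninth Whitney Problems Workshop, 2016.

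\bibitem[FL]{FL} C.~Fefferman and G.~K.~Luli, {\em Solutions to a system of equations for $C^m$ functions}, Rev. Mat. Iberoam. 37 (2021), 911--963.

\bibitem[FS1]{FS1} C.~Fefferman and A.~Shaviv, {\em A property of ideals of jets of functions vanishing on a set}, Rev. Mat. Iberoam. 40 (2024), 719--752. Numbering as in arXiv:2210.08687.

\bibitem[FS2]{FS2} C.~Fefferman and A.~Shaviv, {\em Classification of implication-closed ideals in certain rings of jets}, arXiv:2211.13158.

\bibitem[G]{G} G.~Glaeser, {\em \'Etude de quelques alg\`ebres tayloriennes}, J. Analyse Math. 6 (1958), 1--124.

\bibitem[M]{M} B.~Malgrange, {\em Ideals of differentiable functions}, Oxford University Press, 1966.

\bibitem[W1]{W1} H.~Whitney, {\em Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. 36 (1934), 63--89.

\bibitem[W2]{W2} H.~Whitney, {\em On ideals of differentiable functions}, Amer. J. Math. 70 (1948), 635--658.

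\end{thebibliography}
\end{document}
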